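\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp coercivity on projective space]{Sharp Moser--Trudinger--Aubin inequalities and coercivity thresholds on complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q20, 26D10; Secondary 32U05, 32A36}
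\keywords{Moser--Trudinger inequality, Mabuchi functional, polystability threshold, moment constraint, Chebyshev transform}

\begin{document}

\begin{abstract}
We determine the optimal coercivity constants of the Mabuchi functional on $\PP^n$ modulo automorphisms, with respect to each of the energies $I-J$, $I$ and $J$. In particular, the analytic polystability threshold of $\PP^n$, previously known for $n=1$, equals $n/(n+1-H_{n+1})$, where $H_{n+1}$ is the harmonic number. For $n\ge2$, the best constant in Tian's strong Moser--Trudinger inequality is $1/n$. All these inequalities hold at the endpoint. They follow from sharp inequalities of Aubin type for K\"ahler potentials whose exponential has vanishing first moments. We also show that, at the critical exponent, almost extremal measures of large energy are exponentially close to the uniform measure on $n+1$ orthogonal points. The proofs compare two bounds for the least weighted norm of a polynomial, one from the moment constraint and one from a toric degeneration.
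\end{abstract}
\maketitle

\section{Introduction}

An exponential inequality with a noncompact symmetry group improves when a moment condition breaks the symmetry. The model is the two-sphere. Let $\dd w$ be its probability area measure and let $\bar u$ be the mean of $u$.

\begin{othertheorem}[\cite{Moser,Onofri,Aubin79,GM}]\label{thm:sphere}
Every $u\in H^1(\mathbb S^2)$ satisfies
\[
\log\int_{\mathbb S^2}e^{2(u-\bar u)}\dd w\le\int_{\mathbb S^2}|\nabla u|^2\dd w.
\]
If $\int_{\mathbb S^2}x\,e^{2u}\dd w=0$, the right side can be multiplied by $\frac12$, and by no smaller number.
\end{othertheorem}

Aubin obtained the factor $\frac12+\varepsilon$ with an additive constant. The form above was conjectured by Chang and Yang \cite{CY} and proved by Gui and Moradifam.

We study the corresponding problem on $\PP^n$. Put $N=n+1$, and represent points of $\PP^n$ by unit vectors $z\in\CC^N$. Let $\omega=dd^c\log|z|^2$ be the Fubini--Study form, where $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\sigma=\omega^n$ is a probability measure. Let $\HH$ be the set of smooth $\varphi$ with $\omega_\varphi=\omega+dd^c\varphi>0$. Write $\bar\varphi=\int\varphi\dd\sigma$ and
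\begin{gather*}
E(\varphi)=\frac1N\sum_{j=0}^n\int\varphi\,\omega_\varphi^j\wedge\omega^{n-j},\\
J(\varphi)=N\bigl(\bar\varphi-E(\varphi)\bigr),\qquad
I(\varphi)=N\Bigl(\bar\varphi-\int\varphi\,\omega_\varphi^n\Bigr).
\end{gather*}
Thus $I$ and $J$ are Aubin's functionals \cite{Aubin84} of the metric $N\omega_\varphi\in c_1(\PP^n)$, relative to the K\"ahler--Einstein metric $N\omega$. With $\Ent(\mu)=\int\log\frac{\mathrm d\mu}{\mathrm d\sigma}\dd\mu$, the Ding and Mabuchi functionals are
\[
F(\varphi)=J(\varphi)-\log\int e^{-N(\varphi-\bar\varphi)}\dd\sigma,
\qquad
M(\varphi)=\Ent(\omega_\varphi^n)-(I-J)(\varphi).
\]
The analogue of Onofri's inequality is $M\ge F\ge0$, due to Bando and Mabuchi \cite{BM} and Ding and Tian \cite{DT}. Both functionals are invariant under the group $G=SL_N(\CC)$, which acts by
\[
\varphi^g(z)=\varphi([gz])+\log|gz|^2,\qquad |z|=1.
\]
For a functional $K$ on $\HH$, put $K^G(\varphi)=\inf_{g\in G}K(\varphi^g)$. Let $\Lambda_1$ be the first nonzero eigenspace of the Laplacian. It consists of the functions $z^*Yz$ with $Y$ Hermitian and traceless.

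Tian \cite{Tian97} conjectured that Aubin's improvement persists on every Fano K\"ahler--Einstein manifold. Phong, Song, Sturm and Weinkove \cite{PSSW} treated manifolds without holomorphic vector fields, and Darvas and Rubinstein settled the general case. On $\PP^n$ their result reads as follows.

\begin{othertheorem}[Darvas--Rubinstein \cite{DR}]\label{thm:DR}
There are $\varepsilon,C>0$ such that $F\ge\varepsilon J^G-C$ on $\HH$, and $F(\varphi)\ge\varepsilon J(\varphi)-C$ whenever $\varphi\perp\Lambda_1$.
\end{othertheorem}

This leaves open the best constant. For the Mabuchi functional it is encoded by the \emph{analytic polystability threshold}
\[
\delta^{\mathrm A}_{\mathrm{PS}}=1+\sup\bigl\{\varepsilon:\ M-\varepsilon(I-J)^G\text{ is bounded below}\bigr\},
\]
studied by Andreasson, Berman and Svensson \cite{ABS} and, as a reduced delta invariant, by Delcroix and Jubert \cite{DJ}. On Fano manifolds with discrete automorphism group it equals the valuative $\delta$-invariant \cite{Zhang}. As noted in \cite{ABS}, the existing reduced valuative invariants do not compute it in general, even on $\PP^1$. Its values on log Fano curves are given in \cite[Section~1.3]{ABS}. In particular $\delta^{\mathrm A}_{\mathrm{PS}}(\PP^1)=2$, in agreement with Theorem~\ref{thm:sphere}.

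To our knowledge, neither $\delta^{\mathrm A}_{\mathrm{PS}}(\PP^n)$ nor the best $\varepsilon$ in Theorem~\ref{thm:DR} was known for any $n\ge2$. We determine both in every dimension.

\subsection{Sharp inequalities for balanced measures}

A finite measure $\mu$ on $\PP^n$ is \emph{balanced} if it annihilates $\Lambda_1$, that is, if
\[
\int zz^*\dd\mu=\frac{\mu(\PP^n)}{N}\Id.
\]
The critical exponent will be
\[
a_n=\frac{nN}{N-H_N},\qquad H_N=1+\frac12+\dots+\frac1N.
\]
It comes from the simplex $\Delta=\{x\in[0,1]^N:\sum x_j=1\}$, with its uniform probability measure $m$. For $\frac1N\le s<1$, put
\[
V(s)=m\{\max\nolimits_jx_j\ge s\},\qquad
h(s)=\frac1{V(s)}\int_{\{\max_jx_j\ge s\}}\max\nolimits_jx_j\dd m.
\]
The function $h$ is continuous and strictly increasing, and tends to $1$ as $s\to1$. Moreover $h(\frac1N)=H_N/N$. Indeed, a uniform point of $\Delta$ is a vector of $N$ independent standard exponential variables divided by their sum; the point is independent of that sum, and the largest of the variables has mean $H_N$. Hence for each $a\ge a_n$ there is a unique $s_a$ with
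\begin{equation}\label{eq:sa}
h(s_a)=1-\frac na,
\end{equation}
and $s_{a_n}=\frac1N$. Note that $a_n>n+2$, and define
\[
A(a)=\frac{a-2}{n}\quad(2<a\le n+2),\qquad
A(a)=\frac{a}{N\,V(s_a)}\quad(a\ge a_n).
\]

\begin{theorem}\label{thm:moment}
Let $n\ge1$, and let $2<a\le n+2$ or $a\ge a_n$. There is a constant $C=C(n,a)$ such that
\begin{equation}\label{eq:main}
\log\int e^{-a(\varphi-\bar\varphi)}\dd\sigma\le A(a)J(\varphi)+C
\end{equation}
for every $\varphi\in\HH$ for which $e^{-a\varphi}\sigma$ is balanced. The coefficient $A(a)$ cannot be decreased, whatever the additive constant. In particular, the best coefficient at $a=a_n$ is $a_n/N$.
\end{theorem}

\begin{remark}
For $s\ge\frac12$ we have $V(s)=N(1-s)^n$ and $1-h(s)=\frac nN(1-s)$. Thus $A(a)=\frac1N(a/N)^N$ for $a\ge2N$. When $n=1$, we have $J(\varphi)=\int|\nabla\varphi|^2\dd w$ and $a_1=4$, and this is the coefficient in Theorem~\ref{thm:sphere}. For inequalities without a moment constraint, see \cite{BBAubin}.
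\end{remark}

\subsection{Concentration at orthogonal points}

Let $\mathcal O$ be the set of measures $\frac1N\sum_{i=1}^N\delta_{[v_i]}$, where $(v_i)$ is an orthonormal basis of $\CC^N$. Let $W_1$ be the $1$-Wasserstein distance for the Fubini--Study metric. The deficit at the critical exponent is
\[
\mathcal D(\varphi)=\frac{a_n}{N}J(\varphi)-\log\int e^{-a_n(\varphi-\bar\varphi)}\dd\sigma.
\]

\begin{theorem}\label{thm:concentration}
There are $c,C>0$, depending only on $n$, with the following property. If $\varphi\in\HH$ and $\mu=e^{-a_n\varphi}\sigma$ is a balanced probability measure, then
\[
\inf_{\pi\in\mathcal O}W_1(\mu,\pi)\le C\exp\bigl(C\mathcal D(\varphi)-cJ(\varphi)\bigr).
\]
\end{theorem}

Along any such sequence with $J\to\infty$ and $\mathcal D=o(J)$, all weak limits therefore belong to $\mathcal O$. A consequence is a sharp result for symmetric potentials.

\begin{corollary}\label{cor:group}
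Let $\Gamma\subset U(N)$ act irreducibly on $\CC^N$. Let $a(\Gamma)$ be the supremum of those $a$ for which $\log\int e^{-a\varphi}\dd\sigma+aE(\varphi)$ is bounded above on $\Gamma$-invariant $\varphi\in\HH$. Then $a(\Gamma)\ge a_n$, with equality if and only if $\Gamma$ permutes $N$ mutually orthogonal lines.
\end{corollary}

\subsection{Optimal coercivity modulo automorphisms}

Applying Theorem~\ref{thm:moment} after a suitable automorphism, we obtain the constants in question.

\begin{theorem}\label{thm:global}
For $n\ge1$ there is $C=C(n)$ such that, on $\HH$,
\begin{align}
M&\ge\frac{H_{n+1}-1}{n+1-H_{n+1}}\,(I-J)^G-C,\label{eq:IJ}\\
M&\ge\frac1{n+1}\,I^G-C\ge\frac1n\,J^G-C.\label{eq:I}
\end{align}
For $n\ge2$, also
\begin{equation}\label{eq:F}
F\ge\frac1n\,J^G-C.
\end{equation}
None of the four coefficients can be increased, whatever the additive constant. In particular,
\[
\delta^{\mathrm A}_{\mathrm{PS}}(\PP^n)=\frac{n}{n+1-H_{n+1}}.
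\]
\end{theorem}

The first thresholds are $2$, $\frac{12}7$ and $\frac{36}{23}$, and for large $n$ the threshold is $1+\frac{\log n}{n}+O(\frac1n)$. Conjecturally \cite{ABS}, this number is also the Gibbs polystability threshold of $\PP^n$, which is defined by log canonical thresholds. Tian's inequality takes the following sharp form.

\begin{corollary}\label{cor:tian}
Let $n\ge2$. Every $\varphi\in\HH$ with $\varphi\perp\Lambda_1$ satisfies
\[
\log\int e^{-(n+1)(\varphi-\bar\varphi)}\dd\sigma\le\Bigl(1-\frac1n\Bigr)J(\varphi)+C(n),
\]
and the coefficient $1-\frac1n$ is optimal.
\end{corollary}

Two different degenerations are responsible for sharpness. For \eqref{eq:IJ}, the mass collapses to $n+1$ orthogonal points. For \eqref{eq:I} and \eqref{eq:F}, it collapses to a smooth quadric. On $\PP^1$ both become a pair of antipodal points.

We do not determine the best additive constants. In particular, we do not show that they vanish, as the constant in Theorem~\ref{thm:sphere} does. Theorem~\ref{thm:moment} also leaves out the range $n+2<a<a_n$, which is not needed for Theorem~\ref{thm:global}.

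The proof estimates, from both sides, the least norm in $L^2(e^{-a\varphi}\sigma)$ of a polynomial with a prescribed value at a point. The moment condition bounds it from below at $N$ points in uniformly general position. A degeneration to monomials bounds it from above by the average of the Chebyshev transform of $\varphi$ against any density on $\Delta$ with a suitable barycenter. For the $i$-th point we use the cell on which $x_i$ is the largest coordinate. These cells tile $\Delta$, so the $N$ upper bounds add up to the energy, and their barycenters produce $H_N$.

The degeneration step follows the method of Berndtsson and Lempert \cite{BL}. He, Testorf and Wang \cite{HTW} combined that method with toric degenerations and Chebyshev transforms to obtain $L^2$ extension estimates. An algebraic precursor is the use of initial ideals by de Fernex, Ein and Musta\c t\u a \cite{dFEM}.

Section~\ref{sec:moment} contains the proof of Theorem~\ref{thm:moment}. Theorem~\ref{thm:concentration} and Corollary~\ref{cor:group} are proved in Section~\ref{sec:concentration}, and Theorem~\ref{thm:global} and Corollary~\ref{cor:tian} in Section~\ref{sec:global}.

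\section{Proof of the balanced inequalities}\label{sec:moment}

\subsection{Preliminaries}

Constants $c,C>0$ may change from line to line and never depend on $\varphi$. We use the following standard facts; see \cite{GZ}. For $\varphi,\psi\in\HH$,
\begin{gather}
0\le\sup\varphi-\bar\varphi\le C,\qquad
\int e^{-(\varphi-\sup\varphi)/2}\dd\sigma\le C,\qquad
0\le\frac NnJ\le I,\label{eq:standard}\\
E(\varphi)-\int\varphi\,\omega_\psi^n\le E(\psi)-\int\psi\,\omega_\psi^n=\frac1N(I-J)(\psi).\label{eq:concave}
\end{gather}
For $g\in G$,
\begin{equation}\label{eq:action}
\omega_{\varphi^g}=g^*\omega_\varphi,\qquad g^*\sigma=|gz|^{-2N}\sigma,\qquad E(\varphi^g)=E(\varphi).
\end{equation}
For the last identity, the difference $E(\varphi^g)-E(\varphi)$ has zero derivative in $\varphi$. It therefore defines a homomorphism $G\to\mathbb R$, which must be trivial.

Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ on $\CC^N$. In integrals they are evaluated on the unit sphere. By \eqref{eq:action}, if $g$ stays in a compact subset of $G$ and $a,d$ are fixed, then
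\begin{equation}\label{eq:comparable}
|\sup\varphi^g-\sup\varphi|\le C,\qquad
\int|f\circ g|^2e^{-a\varphi^g}\dd\sigma\ge c\int|f|^2e^{-a\varphi}\dd\sigma\quad(f\in\mathcal P_d).
\end{equation}

For distinct multi-indices of the same length, write $\gamma\prec\gamma'$ if $\gamma_j<\gamma_j'$ at the largest index $j$ where they differ. Among those of length $k$, the smallest is $ke_1$. The largest is $ke_N$, followed by $(k-1)e_N+e_{N-1}$. Given $\varphi\in\HH$ and $|\gamma|=k$, let $t_\gamma$ be the element of
\[
z^\gamma+\operatorname{span}\{z^{\gamma'}:\gamma'\succ\gamma\}
\]
of least norm in $L^2(e^{-k\varphi}\sigma)$. These polynomials form an orthogonal basis of $\mathcal P_k$. On $\Delta_k=\Delta\cap\frac1k\mathbb Z^N$ and on the unit sphere, respectively, define
\[
u_k(\gamma/k)=\frac1k\log\int|t_\gamma|^2e^{-k\varphi}\dd\sigma,\qquad
\varphi_k=\frac1k\log\sum_{|\gamma|=k}|t_\gamma|^2e^{-ku_k(\gamma/k)}.
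\]

\begin{lemma}\label{lem:chebyshev}
Fix $\varphi\in\HH$.

\emph{(i)} As $k\to\infty$, we have $\varphi_k\to\varphi$ uniformly and $u_k(e_1)\to-\varphi(e_1)$.

\emph{(ii)} The $u_k$ are bounded uniformly in $k$. They converge, locally uniformly in the interior of $\Delta$, to a convex function $u_\varphi$, the Chebyshev transform of $\varphi$. Moreover,
\begin{equation}\label{eq:chebyshev}
u_\varphi\ge-\sup\varphi-\log N,\qquad
\Bigl|\int u_\varphi\dd m+E(\varphi)\Bigr|\le\log N.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi_k$ is the Bergman potential of $\varphi$, which converges uniformly by \cite{Bouche,Tian90}. Every $t_\gamma$ vanishes at $e_1$ except $t_{ke_1}$, which equals $1$ there. Hence $u_k(e_1)=-\varphi_k(e_1)$.

For $\varphi=0$ we have $t_\gamma=z^\gamma$, with squared norm $n!\gamma!/(n+k)!$. The Chebyshev transform of $0$ is thus $\sum x_j\log x_j$, with values in $[-\log N,0]$. Comparison of the weights gives the uniform bound on $u_k$ and the lower bound in \eqref{eq:chebyshev}. The convergence to a convex function, and the identity
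\[
\int(u_\varphi-u_\psi)\dd m=E(\psi)-E(\varphi),
\]
are results of Witt Nystr\"om \cite{WN}, building on \cite{Zaharjuta}. They are applied here to $\mathcal O(1)$ in the coordinates $(z_N/z_1,\dots,z_2/z_1)$. The supremum norms used in that definition agree with our $L^2$ norms up to a factor $e^{o(k)}$, by the submean inequality. Taking $\psi=0$ completes the proof.
\end{proof}

\subsection{Degeneration to monomials}

Let $\lambda_\beta(f)$ denote the coefficient of $z^\beta$ in $f$. We say that a linear form $\lambda$ on $\mathcal P_d$ is \emph{monic of index $\alpha$} if
\[
\lambda=\sum_{\beta\preceq\alpha}c_\beta\lambda_\beta,\qquad c_\alpha=1.
\]
For example, evaluation at $e_i$ is $\lambda_{de_i}$. Put
\[
q_{a,\varphi}(\lambda)=\inf\Bigl\{\int|f|^2e^{-a\varphi}\dd\sigma:\ f\in\mathcal P_d,\ \lambda(f)=1\Bigr\}.
\]

\begin{proposition}\label{prop:upper}
Let $\chi\ge0$ be Riemann integrable on $\Delta$, with $\theta=\int\chi\dd m\in(0,1]$. Let $b$ be the barycenter of $\nu=\chi m+(1-\theta)\delta_{e_1}$. Suppose that $a>0$ and a multi-index $\alpha$ of length $d$ satisfy
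\begin{equation}\label{eq:admissible}
ab_j\le\alpha_j+1,\qquad 1\le j\le N.
\end{equation}
Then there is $C=C(n,a,\chi)$ such that
\[
\log q_{a,\varphi}(\lambda)\le a\int\chi u_\varphi\dd m-a(1-\theta)\varphi(e_1)+C
\]
for every $\varphi\in\HH$ and every monic $\lambda$ of index $\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: Discretization.}
For large $k$, let $\nu_k$ be the sum of $(1-\theta)\delta_{e_1}$ and the measure of mass $\theta$ on $\Delta_k$ with weights proportional to $\chi$. Then $\nu_k\to\nu$ weakly. Let $b^k$ be the barycenter of $\nu_k$, and let $\Sigma_k$ be the covariance matrix of $x'=(x_1,\dots,x_n)$ under $\nu_k$. Then $b^k\to b$, and $\Sigma_k$ tends to a positive definite matrix depending only on $\chi$. Choose $a^{(k)}\to a$ such that $a^{(k)}b^k_j\le\alpha_j+1$ for all $j$. Summing over $j$ gives $a^{(k)}\le N+d$. By Lemma~\ref{lem:chebyshev},
\begin{equation}\label{eq:U}
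U_k:=\int u_k\dd\nu_k\longrightarrow\int\chi u_\varphi\dd m-(1-\theta)\varphi(e_1).
\end{equation}

\emph{Step 2: The degeneration.}
Fix $k$. Put $w_j=R^j$ with an integer $R>k+d$. On multi-indices of length $k$, and on those of length $d$, the relation $\gamma\prec\gamma'$ is then equivalent to $w\cdot\gamma<w\cdot\gamma'$. Write $\tau^wz=(\tau^{w_j}z_j)_j$ and
\[
t_\gamma(\tau,z)=\tau^{-w\cdot\gamma}t_\gamma(\tau^wz),\qquad
\Phi(\tau,z)=\frac1k\log\sum_{|\gamma|=k}|t_\gamma(\tau,z)|^2e^{-ku_k(\gamma/k)}.
\]
The $t_\gamma(\tau,z)$ are polynomials in $(\tau,z)$, with $t_\gamma(0,z)=z^\gamma$. They form a basis of $\mathcal P_k$ for every $\tau\in\CC$. Hence $\Phi$ is smooth and plurisubharmonic on $\CC\times(\CC^N\setminus0)$, and
\[
a^{(k)}\Phi+(N+d-a^{(k)})\log|z|^2
\]
defines a smooth semipositive metric on $\mathcal O(N+d)$ over $\CC\times\PP^n$. Up to a constant factor, the induced norm on $H^0(\PP^n,K_{\PP^n}\otimes\mathcal O(N+d))=\mathcal P_d$ is
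\[
\|f\|_\tau^2=\int|f|^2e^{-a^{(k)}\Phi(\tau,\cdot)}\dd\sigma.
\]
By Berndtsson's theorem \cite[Theorem~1.2]{Berndtsson}, the direct image of the relative canonical bundle twisted by a semipositive line bundle, under a proper K\"ahler submersion, is Nakano semipositive. In particular, the logarithm of the norm of a holomorphic section of its dual is subharmonic. We apply this to
\[
\lambda^\tau=\sum_{\beta\preceq\alpha}c_\beta\tau^{w\cdot(\alpha-\beta)}\lambda_\beta,
\]
which is polynomial in $\tau$, with $\lambda^1=\lambda$ and $\lambda^0=\lambda_\alpha$.

Let $|\zeta|=1$ and $\tilde f(z)=f(\zeta^{-w}z)$. Since $\Phi(\zeta\tau,z)=\Phi(\tau,\zeta^wz)$, we have $\|f\|_{\zeta\tau}=\|\tilde f\|_\tau$. Also $|\lambda^{\zeta\tau}(f)|=|\lambda^\tau(\tilde f)|$. The subharmonic function $\log\|\lambda^\tau\|_\tau$ is therefore radial, so $\|\lambda\|_1\ge\|\lambda_\alpha\|_0$. This gives
\begin{equation}\label{eq:degeneration}
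q_{a^{(k)},\varphi_k}(\lambda)=\|\lambda\|_1^{-2}\le\|\lambda_\alpha\|_0^{-2}\le\|z^\alpha\|_0^2.
\end{equation}

\emph{Step 3: The toric integral.}
We now prove a discrete version of the lower bound for the toric Ding functional; compare \cite{BBtoric}. Put $y_j=|z_j|^2$, and $\xi_j=\log(y_j/y_N)$ for $j\le n$. On torus-invariant functions, $\dd\sigma=n!\,y_1\cdots y_N\dd\xi$ with $\xi\in\mathbb R^n$. Since $y_j\le1$, we have $y_j^{\alpha_j+1}\le y_j^{a^{(k)}b_j^k}$. Also $\Phi(0,z)\ge\sum_jx_j\log y_j-u_k(x)$ for every $x\in\Delta_k$. Consequently,
\[
\|z^\alpha\|_0^2\le n!\,e^{a^{(k)}U_k}\int_{\mathbb R^n}\exp\Bigl(-a^{(k)}\max_{\Delta_k}L_\xi\Bigr)\dd\xi,
\]
where $L_\xi(x)=(x-b^k)'\cdot\xi-u_k(x)+U_k$. This function has mean zero under $\nu_k$, and $|(x-b^k)'|\le2$. Hence
\[
\max_{\Delta_k}L_\xi\ge\frac12\int|L_\xi|\dd\nu_k
\ge\frac14\Bigl|\int L_\xi(x)\,(x-b^k)'\dd\nu_k\Bigr|
=\frac14|\Sigma_k\xi-v_k|,
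\]
where the vector $v_k$ does not depend on $\xi$. An affine change of variables yields
\[
\|z^\alpha\|_0^2\le\frac{C(n)}{(a^{(k)})^n\det\Sigma_k}\,e^{a^{(k)}U_k}.
\]
Insert this in \eqref{eq:degeneration} and let $k\to\infty$ with $\varphi$ fixed. Since $a^{(k)}\varphi_k\to a\varphi$ uniformly, the left side tends to $q_{a,\varphi}(\lambda)$. The result follows from \eqref{eq:U}.
\end{proof}

\subsection{Choice of a frame}

The moment condition enters through the next lemma. For a nonzero finite measure $\mu\ll\sigma$, let
\[
B_\mu(p)=\sup\Bigl\{|f(p)|^2:\ f\in\mathcal P_d,\ \int|f|^2\dd\mu\le1\Bigr\},\qquad|p|=1.
\]
Expansion in an orthonormal basis gives $\int B_\mu\dd\mu=\dim\mathcal P_d$. If $\mu$ has mass at most $1$, the choice $f(z)=(p^*z)^d$ gives $B_\mu\ge1$.

\begin{lemma}\label{lem:frame}
Let $\mu\ll\sigma$ have mass at most $1$, and suppose that $\int zz^*\dd\mu\ge\frac1{2N}\Id$. Then there is $g\in G$ such that $\|g\|$, $\|g^{-1}\|$ and all $B_\mu([ge_i])$ are at most $C(n,d)$.
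\end{lemma}

\begin{proof}
Expanding the determinant, we obtain
\[
\int|\det(p_1,\dots,p_N)|^2\dd\mu^{\otimes N}=N!\det\int zz^*\dd\mu\ge\frac{N!}{(2N)^N}.
\]
On the other hand, $\int\prod_iB_\mu(p_i)\dd\mu^{\otimes N}=(\dim\mathcal P_d)^N$. Hence there are unit vectors $p_i$ with
\[
1\ge|\det(p_1,\dots,p_N)|^2\ge c(n,d)\prod_iB_\mu(p_i).
\]
Since $B_\mu\ge1$, the determinant is bounded below and each $B_\mu(p_i)$ is bounded above. Divide the matrix $(p_1,\dots,p_N)$ by an $N$-th root of its determinant.
\end{proof}

\subsection{The upper bounds}

For $a\ge a_n$, consider the cells
\[
P_i=\{x\in\Delta:\ x_i=\max\nolimits_jx_j\ge s_a\},\qquad1\le i\le N.
\]
They are disjoint up to null sets, and each has measure $V(s_a)/N$. By symmetry and \eqref{eq:sa}, the barycenter $b^{(i)}$ of $P_i$ satisfies
\begin{equation}\label{eq:barycenter}
ab^{(i)}_i=a-n,\qquad ab^{(i)}_j=1\quad(j\ne i).
\end{equation}

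\begin{proof}[Proof of \eqref{eq:main}]
Normalize $\sup\varphi=0$ and put $Z=\int e^{-a\varphi}\dd\sigma$. By \eqref{eq:standard}, it suffices to prove
\begin{equation}\label{eq:goal}
\log Z\le-NA(a)E(\varphi)+C.
\end{equation}

\emph{The case $2<a\le n+2$.}
After a unitary change of coordinates, $\varphi(e_1)=0$. Since the measure is balanced, every $f\in\mathcal P_1$ satisfies
\[
\int|f|^2e^{-a\varphi}\dd\sigma=\frac ZN\sum_j|f(e_j)|^2.
\]
Hence $q_{a,\varphi}(\lambda_{e_1})=Z/N$. Take $\chi$ to be the constant $\theta=\frac{N(a-2)}{na}\in(0,1]$. Then $ab_j=\frac{a-2}n\le1$ for $j\ge2$, and $ab_1=2$. So \eqref{eq:admissible} holds with $\alpha=e_1$. Proposition~\ref{prop:upper} and \eqref{eq:chebyshev} give $\log Z\le-a\theta E(\varphi)+C$, which is \eqref{eq:goal}.

\emph{The case $a\ge a_n$.}
Fix an integer $d\ge a$. Apply Lemma~\ref{lem:frame} to $Z^{-1}e^{-a\varphi}\sigma$, and put $\psi=\varphi^g$. By \eqref{eq:comparable} and the bounds in that lemma,
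\[
q_{a,\psi}(\lambda_{de_i})\ge cZ,\qquad1\le i\le N.
\]
By \eqref{eq:barycenter}, Proposition~\ref{prop:upper} applies with $\alpha=de_i$ and $\chi=\mathbf 1_{P_i}/m(P_i)$. Thus
\[
\log Z\le\frac{aN}{V(s_a)}\int_{P_i}u_\psi\dd m+C.
\]
We average over $i$. Since $u_\psi\ge-C$ by \eqref{eq:comparable} and \eqref{eq:chebyshev}, the integral over $\bigcup P_i$ is at most the integral over $\Delta$ plus a constant. Using $E(\psi)=E(\varphi)$, we conclude that
\[
\log Z\le\frac a{V(s_a)}\int u_\psi\dd m+C\le-\frac a{V(s_a)}E(\varphi)+C.
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{Sharpness}

By Schur's lemma, a measure invariant under an irreducible subgroup of $U(N)$ is balanced, and an invariant function is orthogonal to $\Lambda_1$. We use the real orthogonal group $O(N)$ and the group of unitary monomial matrices. Both are irreducible on $\CC^N$.

\begin{lemma}\label{lem:quadric}
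For $t\ge0$, let $\varphi_t(z)=\frac12\log\bigl(|z_1^2+\dots+z_N^2|^2+e^{-2t}\bigr)$ on $|z|=1$. Then $\varphi_t\in\HH$ is $O(N)$-invariant, and
\begin{gather*}
J(\varphi_t)=nt+O(1),\qquad I(\varphi_t)=Nt+O(1),\qquad M(\varphi_t)\le t+C,\\
\log\int e^{-a(\varphi_t-\bar\varphi_t)}\dd\sigma\ge(a-2)t-C\qquad(a>0).
\end{gather*}
\end{lemma}

\begin{proof}
Put $r=|\sum z_j^2|^2$, $\varepsilon=e^{-2t}$ and $y=r/(r+\varepsilon)$. Since the quadric $\{r=0\}$ is smooth and reduced,
\begin{equation}\label{eq:tube}
c\rho\le\sigma\{r\le\rho\}\le C\rho,\qquad0<\rho\le1.
\end{equation}
Off the quadric, $dd^c\log r=-2\omega$. The form $\Theta=\frac i{2\pi}\partial\log r\wedge\bar\partial\log r$ has rank at most one, and $0\le\Theta\le C\omega/r$. We compute
\[
\omega_{\varphi_t}=(1-y)\Bigl(\omega+\frac y2\Theta\Bigr).
\]
By continuity, $\omega_{\varphi_t}\ge(1-y)\omega>0$ everywhere. For $1\le j\le n$ we also obtain
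\begin{equation}\label{eq:mixed}
\omega_{\varphi_t}^j\wedge\omega^{n-j}\le\frac{C\varepsilon}{(r+\varepsilon)^2}\,\sigma.
\end{equation}
Now $\varphi_t+t=\frac12\log(1+r/\varepsilon)$. Decomposing dyadically in $1+r/\varepsilon$ and using \eqref{eq:tube}, we find
\[
0\le\int(\varphi_t+t)\,\omega_{\varphi_t}^j\wedge\omega^{n-j}\le C\sum_{l\ge0}(l+1)2^{-l},\qquad1\le j\le n.
\]
Since $\sup\varphi_t$, and hence $\bar\varphi_t$, is bounded, this gives the formulas for $I$ and $J$. By \eqref{eq:mixed}, $\Ent(\omega_{\varphi_t}^n)\le2t+C$, so $M(\varphi_t)\le t+C$. Finally, $\varphi_t\le1-t$ on $\{r\le\varepsilon\}$, a set of measure at least $ce^{-2t}$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $a\ge a_n$ and $\kappa=h(s_a)-s_a>0$. For large $t$ there are $\varphi_t\in\HH$, invariant under the unitary monomial matrices, such that
\[
J(\varphi_t)\le NV(s_a)\kappa t+C,\qquad
\log\int e^{-a(\varphi_t-\bar\varphi_t)}\dd\sigma\ge a\kappa t-C.
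\]
\end{lemma}

\begin{proof}
Let $v(x)=(\max_jx_j-s_a)_+$, so that $\int v\dd m=V(s_a)\kappa$. With the convention $0\log0=0$, define
\[
\psi_t(z)=\max_{x\in\Delta}\Bigl(\sum_jx_j\log|z_j|^2-tv(x)\Bigr),\qquad|z|=1.
\]
As $v$ is piecewise affine, the maximum may be taken over a finite set containing the vertices of $\Delta$. So $\psi_t$ is continuous, $\omega$-plurisubharmonic and invariant. By regularization and averaging, there is an invariant $\varphi_t\in\HH$ with $|\varphi_t-\psi_t|\le1$.

Since $v\ge0$ vanishes at the center of $\Delta$, we have $-\log N\le\sup\psi_t\le0$. Thus $\bar\varphi_t$ is bounded. For $|\gamma|=k$ we have $|z^\gamma|^2e^{-k\psi_t}\le e^{ktv(\gamma/k)}$. Therefore $u_{\varphi_t}\le tv+1$, and \eqref{eq:chebyshev} gives the bound on $J$.

For large $t$, the set where $|z_j|^2\le e^{-t}$ for all $j\ge2$ has measure $n!\,e^{-nt}$. On this set, the inequality $v(x)\ge x_1-s_a$ gives $\psi_t\le-(1-s_a)t$. The second bound follows, because $a(1-s_a)-n=a\kappa$ by \eqref{eq:sa}.
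\end{proof}

Letting $t\to\infty$, Lemma~\ref{lem:quadric} shows that $A(a)$ is optimal for $2<a\le n+2$, and Lemma~\ref{lem:points} does so for $a\ge a_n$. The proof of Theorem~\ref{thm:moment} is complete.

\section{Exponential concentration}\label{sec:concentration}

In this section $a=a_n$, so the cells $P_i$ tile $\Delta$. If the measure has mass away from the $N$ points of Lemma~\ref{lem:frame}, one more linear form is controlled, and one constraint in \eqref{eq:admissible} is relaxed. We first show that this makes room in all the others.

\begin{lemma}\label{lem:partition}
There are $a'\in(a,2a)$ and continuous functions $\chi_1,\dots,\chi_N\ge0$ on $\Delta$, with $\sum\chi_i=1$, such that
\begin{equation}\label{eq:partition}
\begin{aligned}
\int(a'x_j-1)\chi_i\dd m&<0\qquad\bigl(i\ne j,\ (i,j)\ne(N,N-1)\bigr),\\
\int(a'x_{N-1}-2)\chi_N\dd m&<0.
\end{aligned}
\end{equation}
\end{lemma}

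\begin{proof}
We claim that some measurable partition of unity $(\chi_i^0)$ satisfies the first line with $a$ in place of $a'$. Suppose not. The attainable vectors of integrals then form a convex set disjoint from the open negative orthant. By separation, there are $w_{ij}\ge0$, not all zero, with $w_{N,N-1}=0$, such that the affine functions
\[
\ell_i(x)=\sum_{j\ne i}w_{ij}(ax_j-1)
\]
satisfy $\sum_i\int\ell_i\chi_i\dd m\ge0$ for every partition of unity. In view of \eqref{eq:barycenter},
\[
\int\min\nolimits_i\ell_i\dd m\ge0=\sum_i\int_{P_i}\ell_i\dd m.
\]
Hence $\ell_i=\min_j\ell_j$ on $P_i$.

It follows that $\ell_i-\ell_j$ vanishes on the common facet of $P_i$ and $P_j$, so $\ell_i-\ell_j=c_{ij}(x_j-x_i)$ with $c_{ij}=c_{ji}$. The coordinates are linearly independent as functions on $\Delta$. Summing around triples of indices, when $N\ge3$, shows that all $c_{ij}$ have a common value $c_0$. Thus $\ell_i+c_0x_i$ does not depend on $i$. This affine function equals $c_0H_N/N$ at each of the affinely independent points $b^{(i)}$, so it is constant. Therefore
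\[
aw_{ij}=\ell_i(e_j)-\ell_i(e_i)=c_0\qquad(i\ne j).
\]
As $w_{N,N-1}=0$, all $w_{ij}$ vanish. This contradiction proves the claim.

For small $\varepsilon>0$, the functions $(1-\varepsilon)\mathbf 1_{P_i}+\varepsilon\chi_i^0$ satisfy both lines of \eqref{eq:partition} with $a$ in place of $a'$, again by \eqref{eq:barycenter}. These strict inequalities survive an $L^1$ approximation by a continuous partition of unity and a small increase of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
Write $\mathcal D=\mathcal D(\varphi)$ and $S=\sup\varphi$. Since $\mu$ has mass one, $\mathcal D=-aE(\varphi)$ and $S\ge0$. Theorem~\ref{thm:moment} gives $\mathcal D\ge-C$. Also $S\ge\bar\varphi=J(\varphi)/N-\mathcal D/a$. It therefore suffices to bound the distance by $Ce^{C\mathcal D-cS}$, and we may assume that $S$ is large.

\emph{Step 1: Truncation.}
Put $T=S/(4a)$. By \eqref{eq:standard},
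\begin{equation}\label{eq:tail}
\mu\{\varphi>-T\}\le e^{aT}\int e^{-\varphi/2}\dd\sigma\le Ce^{-S/4}\le\frac1{2N}.
\end{equation}
The restriction $\mu_0$ of $\mu$ to $\{\varphi\le-T\}$ thus satisfies the hypotheses of Lemma~\ref{lem:frame}. Apply that lemma with a fixed integer $d\ge2a$. Write $B=B_{\mu_0}$, $p_i=[ge_i]$ and $\psi=\varphi^g$. With $a'$ from Lemma~\ref{lem:partition}, we have $e^{-a'\varphi}\sigma\ge e^{(a'-a)T}\mu_0$. Hence, by \eqref{eq:comparable},
\begin{equation}\label{eq:q1}
q_{a',\psi}(\lambda_{de_i})\ge ce^{(a'-a)T},\qquad1\le i\le N.
\end{equation}

\emph{Step 2: One more linear form.}
Let
\[
\eta^2=\int\dist(z,\{p_1,\dots,p_N\})^2\dd\mu_0(z)>0.
\]
Since $\int B\dd\mu_0=\dim\mathcal P_d$, there is a point $p_0$ with
\[
\dist(p_0,\{p_1,\dots,p_N\})^2\ge c\eta^2B(p_0).
\]
Write $p_0=[g\zeta]$ with $|\zeta|=1$. After permuting the columns of $g$ and restoring its determinant by a unimodular factor, we may assume $|\zeta_1|\le\dots\le|\zeta_N|$. This does not affect \eqref{eq:q1}. Now $|\zeta_N|^2\ge1/N$ and
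\[
|\zeta_{N-1}|^2\ge c\dist(p_0,p_N)^2\ge c\eta^2B(p_0).
\]
The linear form
\[
\lambda(f)=\frac{f(\zeta)-\zeta_N^df(e_N)}{\zeta_N^{d-1}\zeta_{N-1}}
\]
is monic of index $(d-1)e_N+e_{N-1}$. Since $B(p_N)\le C\le CB(p_0)$, we have $|\lambda(f\circ g)|^2\le C\eta^{-2}\int|f|^2\dd\mu_0$ on $\mathcal P_d$. As in Step~1,
\begin{equation}\label{eq:q2}
q_{a',\psi}(\lambda)\ge c\eta^2e^{(a'-a)T}.
\end{equation}

Let $\theta_i=\int\chi_i\dd m$. By \eqref{eq:partition}, each $\theta_i$ is positive, and Proposition~\ref{prop:upper} applies with exponent $a'$ and density $\chi_i/\theta_i$. We use it for the form $\lambda_{de_i}$ when $i<N$, and for $\lambda$ when $i=N$. Condition \eqref{eq:admissible} in the $i$-th coordinate holds because $d\ge a'$. Multiply the resulting inequalities by $\theta_i$ and add. With \eqref{eq:q1} and \eqref{eq:q2}, this gives
\[
(a'-a)T+\theta_N\log\eta^2\le a'\int u_\psi\dd m+C\le\frac{a'}a\mathcal D+C.
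\]
Together with \eqref{eq:tail}, it follows that
\[
\rho:=\int\dist(z,\{p_1,\dots,p_N\})\dd\mu(z)\le\eta+Ce^{-S/4}\le Ce^{C\mathcal D-cS}.
\]

\emph{Step 3: Positions and weights.}
We transport the mass to the nearest point and then use the moment condition, as Li and Sun do on the CR sphere in \cite[Lemma~3.1]{LiSun}. The transport gives a probability measure $\mu_1=\sum_im_i\delta_{p_i}$ with $W_1(\mu,\mu_1)\le\rho$. Since $z\mapsto zz^*$ is Lipschitz and $\mu$ is balanced, the matrix $X$ with columns $\sqrt{Nm_i}\,p_i$ satisfies $\|XX^*-\Id\|\le C\rho$. By polar decomposition, $\|X-U\|\le C\rho$ for some unitary $U$. Hence $|m_i-\frac1N|\le C\rho$ and $\dist(p_i,[Ue_i])\le C\rho$. Thus $W_1\bigl(\mu,\frac1N\sum_i\delta_{[Ue_i]}\bigr)\le C\rho$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
Invariant measures are balanced, so Theorem~\ref{thm:moment} gives $a(\Gamma)\ge a_n$. If $\Gamma$ permutes $N$ orthogonal lines, it is monomial in some orthonormal basis. For every exponent $a'>a_n$ we have $V(s_{a'})<1$, so Lemma~\ref{lem:points} shows that $a(\Gamma)\le a_n$.

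Otherwise, the compact set of $\Gamma$-invariant probability measures is disjoint from the compact set $\mathcal O$. Theorem~\ref{thm:concentration} then gives $\mathcal D\ge cJ-C_\Gamma$ on invariant potentials. By H\"older's inequality between the exponents $a_n$ and $2a_n$,
\[
\log\int e^{-(1+\varepsilon)a_n(\varphi-\bar\varphi)}\dd\sigma
\le\Bigl[(1-\varepsilon)\Bigl(\frac{a_n}N-c\Bigr)+\varepsilon A(2a_n)\Bigr]J(\varphi)+C_\Gamma.
\]
For small $\varepsilon>0$ the bracket is at most $(1+\varepsilon)a_n/N$. Hence $a(\Gamma)>a_n$.
\end{proof}

\section{Automorphisms and coercivity}\label{sec:global}

\subsection{Normalization by automorphisms}

The next lemma collects familiar facts about the action of $G$. Part (i) is a variant of the balancing argument of Bourguignon, Li and Yau \cite{BLY}. For (ii) and (iii), compare \cite{ABS} and \cite{DR}, respectively.

\begin{lemma}\label{lem:center}
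Let $\varphi\in\HH$.

\emph{(i)} For each $a\ge N$, there is $g\in G$ such that $e^{-a\varphi^g}\sigma$ is balanced.

\emph{(ii)} If $\omega_\varphi^n$ is balanced, then $(I-J)^G(\varphi)=(I-J)(\varphi)$.

\emph{(iii)} If $\varphi\perp\Lambda_1$, then $J^G(\varphi)=J(\varphi)$.
\end{lemma}

\begin{proof}
Throughout, $Y$ denotes a traceless Hermitian matrix.

(i) For $k\in G$, consider $\int|kz|^{2(a-N)}e^{-a\varphi}\dd\sigma$ if $a>N$, and $\int\log|kz|^2\,e^{-a\varphi}\dd\sigma$ if $a=N$. There is a unit vector $v$, depending on $k$, with $|kz|\ge\|k\|\,|v^*z|$. So the integral tends to infinity with $\|k\|$ and attains its minimum. Differentiating along $e^{tY}k$ at a minimizer shows that $k_*\bigl(|kz|^{2(a-N)}e^{-a\varphi}\sigma\bigr)$ annihilates every $z^*Yz$. By \eqref{eq:action}, this measure is $e^{-a\varphi^g}\sigma$ with $g=k^{-1}$.

(ii) By \eqref{eq:action},
\[
(I-J)(\varphi^g)-(I-J)(\varphi)=N\int\log|g^{-1}z|^2\,\omega_\varphi^n.
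\]
Write $|g^{-1}z|^2=z^*e^Yz$. Jensen's inequality gives $\log(z^*e^Yz)\ge z^*Yz$, and the last function has integral zero.

(iii) The function $\Phi(z)=\varphi([z])+\log|z|^2$ is plurisubharmonic on $\CC^N\setminus0$. Hence $f(\zeta)=\int\Phi(e^{\zeta Y}z)\dd\sigma(z)$ is subharmonic on $\CC$. By unitary invariance of $\sigma$ it depends only on $\operatorname{Re}\zeta$, so it is convex on $\mathbb R$. By \eqref{eq:action},
\[
f'(0)=2\int(N\varphi+1)\,z^*Yz\dd\sigma=0.
\]
Write $g=e^YU$ with $U$ unitary. Then $J(\varphi^g)-J(\varphi)=N\bigl(f(1)-f(0)\bigr)\ge0$.
\end{proof}

\subsection{The optimal slopes}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $a=a_n$ or $a=n+2$. Since $M$ is $G$-invariant, Lemma~\ref{lem:center}(i) allows us to assume that $e^{-a\varphi}\sigma$ is balanced. Jensen's inequality and Theorem~\ref{thm:moment} give
\begin{align*}
\Ent(\omega_\varphi^n)&\ge-a\int(\varphi-\bar\varphi)\,\omega_\varphi^n-\log\int e^{-a(\varphi-\bar\varphi)}\dd\sigma\\
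&\ge\frac aNI(\varphi)-A(a)J(\varphi)-C.
\end{align*}
For $a=a_n$, this says that $M(\varphi)\ge(\frac{a_n}N-1)(I-J)(\varphi)-C$, which proves \eqref{eq:IJ}. For $a=n+2$ we have $A(a)=1$, and it says that $M(\varphi)\ge\frac1NI(\varphi)-C$. With \eqref{eq:standard}, this proves \eqref{eq:I}.

If $n\ge2$, Theorem~\ref{thm:moment} also applies to $a=N$, with $A(N)=1-\frac1n$. After balancing $e^{-N\varphi}\sigma$, we obtain $F(\varphi)\ge\frac1nJ(\varphi)-C$. This proves \eqref{eq:F}.

We turn to optimality. The potentials of Lemma~\ref{lem:quadric} are orthogonal to $\Lambda_1$. By Lemma~\ref{lem:center}(iii) and \eqref{eq:standard},
\[
J^G(\varphi_t)=nt+O(1),\qquad I^G(\varphi_t)\ge Nt-C,\qquad F(\varphi_t)\le M(\varphi_t)\le t+C.
\]
So the coefficients in \eqref{eq:I} and \eqref{eq:F} cannot be increased.

Finally, let $a>a_n$, take $\varphi_t$ from Lemma~\ref{lem:points}, and put $Z_t=\int e^{-a\varphi_t}\dd\sigma$. Since $V(s_a)<1$,
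\[
\log Z_t+aE(\varphi_t)\ge a\kappa\bigl(1-V(s_a)\bigr)t-C\longrightarrow\infty.
\]
By Yau's theorem \cite{Yau}, the balanced volume form $\mu_t=Z_t^{-1}e^{-a\varphi_t}\sigma$ equals $\omega_{\psi_t}^n$ for some $\psi_t\in\HH$. Lemma~\ref{lem:center}(ii) and \eqref{eq:concave} give
\begin{align*}
M(\psi_t)-\Bigl(\frac aN-1\Bigr)(I-J)^G(\psi_t)
&=\Ent(\mu_t)-\frac aN(I-J)(\psi_t)\\
&\le\Ent(\mu_t)+a\int\varphi_t\dd\mu_t-aE(\varphi_t)\\
&=-\log Z_t-aE(\varphi_t)\longrightarrow-\infty.
\end{align*}
Thus the coefficient in \eqref{eq:IJ} is optimal, and $\delta^{\mathrm A}_{\mathrm{PS}}(\PP^n)=a_n/N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tian}]
The inequality is \eqref{eq:F} combined with Lemma~\ref{lem:center}(iii). Its optimality follows from Lemma~\ref{lem:quadric} with $a=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} R. Andreasson, R. J. Berman and L. Svensson, \emph{Gibbs polystability of Fano manifolds, stability thresholds and symmetry breaking}, arXiv:2511.16173.

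\bibitem{Aubin79} T. Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. \textbf{32} (1979), 148--174.

\bibitem{Aubin84} T. Aubin, \emph{R\'eduction du cas positif de l'\'equation de Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. \textbf{57} (1984), 143--153.

\bibitem{BM} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. \textbf{10} (1987), 11--40.

\bibitem{BBtoric} R. J. Berman and B. Berndtsson, \emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. \textbf{22} (2013), 649--711.

\bibitem{BBAubin} R. J. Berman and B. Berndtsson, \emph{Moser--Trudinger type inequalities for complex Monge--Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 595--645.

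\bibitem{Berndtsson} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem{BL} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

\bibitem{Bouche} T. Bouche, \emph{Convergence de la m\'etrique de Fubini--Study d'un fibr\'e lin\'eaire positif}, Ann. Inst. Fourier \textbf{40} (1990), 117--130.

\bibitem{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. \textbf{69} (1994), 199--207.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. \textbf{159} (1987), 215--259.

\bibitem{DR} T. Darvas and Y. A. Rubinstein, \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. \textbf{30} (2017), 347--387.

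\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem{DJ} T. Delcroix and S. Jubert, \emph{Numerical invariants for weighted cscK metrics}, arXiv:2503.01680.

\bibitem{DT} W. Ding and G. Tian, \emph{The generalized Moser--Trudinger inequality}, in Nonlinear Analysis and Microlocal Analysis, World Scientific, 1992, 57--70.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate Complex Monge--Amp\`ere Equations}, EMS Tracts in Mathematics, vol. 26, 2017.

\bibitem{GM} C. Gui and A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018), 1169--1204.

\bibitem{HTW} Y. He, J. Testorf and X. Wang, \emph{Ross--Witt Nystr\"om correspondence and Ohsawa--Takegoshi extension}, arXiv:2311.03840.

\bibitem{LiSun} T. Li and J. Sun, \emph{Sharp CR Beckner--Onofri inequalities under high-order holomorphic moment constraints}, arXiv preprint, October 2026.

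\bibitem{Moser} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{Onofri} E. Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.

\bibitem{PSSW} D. H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The Moser--Trudinger inequality on K\"ahler--Einstein manifolds}, Amer. J. Math. \textbf{130} (2008), 1067--1085.

\bibitem{Tian90} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Tian97} G. Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

\bibitem{WN} D. Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 1111--1161.

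\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{Zaharjuta} V. P. Zaharjuta, \emph{Transfinite diameter, \v Ceby\v sev constants, and capacity for compacta in $\mathbb C^n$}, Math. USSR Sb. \textbf{25} (1975), 350--364.

\bibitem{Zhang} K. Zhang, \emph{A quantization proof of the uniform Yau--Tian--Donaldson conjecture}, J. Eur. Math. Soc. \textbf{26} (2024), 4763--4778.

\end{thebibliography}
\end{document}
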